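\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\epsilon}

\title{On the Overfitting of Minimum-Norm ReLU Networks\\ in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-layer ReLU networks that fit noisy data with the smallest, or nearly the smallest, Euclidean norm of the weights. The dimension $d$ is fixed and the sample size $n$ grows. To our knowledge, the type of overfitting in this regime was known only for $d=1$. We prove that under square loss it is not benign for any $d\ge2$. For $d\ge3$ it is tempered. In regression, the $L_q$ error has the order of the noise level for all $q<2d/(d+1)$, an exponent that is sharp for near-minimizers. In classification with label noise $p$, the clean error lies between two powers of $p$. In the plane, the squared error grows at least like $\log n$. No smoothness of the target is assumed.
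\end{abstract}

\section{Introduction}

Neural networks are often trained until they fit every label, including the wrong ones. Some interpolating rules remain consistent despite this \citep{belkin2019,bartlett2020}, and their overfitting is called \emph{benign}. The experiments of \citet{mallinar2022} suggest that networks behave differently. Their excess error does not vanish, but it stays bounded and decreases with the noise level. Such overfitting is called \emph{tempered}, as opposed to \emph{catastrophic}.

The basic model for this question is a wide two-layer ReLU network, with both layers trained, that has the smallest weights among all networks fitting the data. This solution is selected by vanishing weight decay and, for classification at infinite width and under convergence assumptions, by gradient flow \citep{wei2019,chizat2020}. Its overfitting is understood for one-dimensional inputs and, in classification, when the dimension exceeds the sample size. What happens in between, in the classical regime of a fixed dimension and a growing sample?

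This paper answers the question using an idea of \citet{kur2021}. They bound the error of least squares from below by testing its optimality against a competitor built from the noise. They conclude that, in random design, the error can be small only if a small population neighborhood of the target fits noise almost as well as the whole class. Their theorem concerns uniformly bounded classes and does not cover our estimator, but both steps have counterparts here. We construct a competitor that interpolates the noise with squared weight norm of order $n^{(d+3)/(2d)}$ when $d\ge3$. We then show that no network within this budget can confine its response to the noise to a set of small measure. The same budget also limits how far the network can stray between the data points, so the overfitting is tempered. In the plane, pairs of nearby points are frequent enough to change the answer, and the squared error diverges.

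\section{Formal Model}

Let $d\ge2$, let $\Omega$ be the closed unit ball of $\R^d$, and let $\PP$ be a distribution on $\Omega$ whose density lies between $1/\kappa$ and $\kappa$. We observe $X_1,\dots,X_n\overset{i.i.d.}{\sim}\PP$ with labels from one of two models.
\begin{itemize}
\item \emph{Regression:} $Y_i=f_0(X_i)+\xi_i$, where $f_0\in L_2(\PP)$ and $\xi_i\sim N(0,\sigma^2)$, $\sigma>0$.
\item \emph{Classification:} $f_0:\Omega\to\{-1,1\}$ is measurable, and $Y_i$ is $f_0(X_i)$ with its sign flipped with probability $p\in(0,1/2)$.
\end{itemize}
The noise variables are independent of each other and of the design. A \emph{network} is a function
\[
f_\theta(x)=\sum_{j=1}^{J}a_j(w_j\cdot x+b_j)_+,\qquad \|\theta\|^2=\sum_{j=1}^J\big(a_j^2+|w_j|^2+b_j^2\big),
\]
of any finite width $J$. It is an \emph{interpolant} if, for all $i$, $f_\theta(X_i)=Y_i$ in regression, or $Y_if_\theta(X_i)\ge1$ in classification. For $A\ge1$, an interpolant is \emph{$A$-minimal} if $\|\theta\|^2$ is at most $A$ times its minimum over all interpolants. The case $A=1$ gives the minimum-norm and the maximum-margin networks. By Carath\'eodory's theorem, width $n+1$ suffices to attain the minimum.

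The closest earlier results are for $d=1$. \citet{joshi2024} showed that minimum-norm regression, with a skip connection, is tempered in $L_q$ for $1\le q<2$ and catastrophic for $q\ge2$. For classification with a constant target, \citet{kornowski2023} bounded the clean error of stationary points of the margin problem between orders $p^5$ and $p^{1/2}$, and obtained essentially linear bounds for local optima. Both analyses follow the network from one data point to the next along the line. When $d$ is polynomially larger than $n$, overfitting in classification can be benign \citep{frei2023,kornowski2023}. For intermediate dimensions, \citet{kornowski2023} give experimental evidence only.

More is known for other predictors. Inconsistency in fixed dimension has been proved for the Laplace kernel \citep{rakhlin2019}, for Sobolev and neural tangent kernels \citep{buchholz2022,haas2023}, and for non-Hilbert Sobolev norms \citep{karhadkar2026}. These works also compare the estimator with a sum of bumps, and the last two allow approximate minimizers. \citet{harel2024} proved tempered overfitting for threshold networks with binary weights. None of these results covers the norm above, which is an $\ell_1$ norm over a continuum of neurons.

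We therefore address two questions for fixed $d\ge2$. Can a minimum-norm network be consistent in the presence of noise? If it cannot, is its error at least controlled by the noise level?

\section{Main Results}

We first fix some notation. Let $\|\cdot\|_q$ denote the $L_q(\PP)$ (quasi-)norm, and put
\[
h=n^{-1/d},\qquad \alpha=\frac{2d}{d+1},\qquad B_n=n^{\frac{d+3}{2d}}=n^{1/\alpha}h^{-1}=n^{1/2}h^{-3/2}.
\]
Let $\cF_B$ be the class of networks that have a representation with $\sum_j|a_j||w_j|\le B$. It is convex and symmetric, it is invariant under adding constants, and its members are $B$-Lipschitz.

Fix $A\ge1$ and $\delta\in(0,1)$. Positive constants $c,C$ depend only on $d,\kappa,A,\delta$, and on $q$ where it appears. In particular, they do not depend on $f_0$, $\sigma$ or $p$. The threshold in ``for large $n$'' may depend on all the parameters.

\subsection{Regression}

It helps to see why the argument used for kernels fails. There, the norm bound gives enough local regularity to keep the interpolant near $Y_i$ on a ball of radius of order $h$ around a typical $X_i$. Our norm is of order $\sigma B_n$, so the Lipschitz property only gives balls of radius $1/B_n$, of total volume $n^{-(d+1)/2}$. Nothing better holds at an individual point, since a bump of unit height and radius $s$ costs only $O(1/s)$ \citep{ongie2020}. We have to show that many narrow spikes \emph{at random locations} are too expensive, although any one of them is affordable.

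\begin{theorem}\label{thm:reg}
Let $d\ge3$ and $0<q<2d/(d+1)$. In the regression model, for large $n$ and with probability at least $1-\delta$, every $A$-minimal interpolant $f$ satisfies
\[
\PP\big(|f-f_0|>\sigma/4\big)\ge c\qquad\text{and}\qquad c\,\sigma\le\|f-f_0\|_q\le C\sigma .
\]
\end{theorem}

The range of $q$ includes the absolute loss, and it approaches the square loss as $d$ grows.

\begin{remark}\label{rem:sharp}
The exponent $2d/(d+1)$ is sharp. For any larger $q$ and any $A>1$, some $A$-minimal interpolants have $L_q$ error tending to infinity in probability (Section~\ref{sec:tight}). Whether the squared error stays bounded for $A=1$ is not decided here. If $|f_0|\le M$, the theorem does bound the squared error of $f$ clipped to $[-M,M]$ by $CM^{2-q}\sigma^q$.
\end{remark}

\subsection{Classification}

The next result holds for an arbitrary Bayes classifier $f_0$, with no margin condition.

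\begin{theorem}\label{thm:cls}
Let $d\ge3$. In the classification model, for large $n$ and with probability at least $1-\delta$, every $A$-minimal interpolant $f$ satisfies
\[
c\,p^{3/2}\le\PP(f_0f<0)\le\PP(f_0f\le0)\le C\,p^{\frac{d}{d+3}}\log^2(1/p).
\]
\end{theorem}

Thus the clean error of the maximum-margin network stays away from zero as $n\to\infty$, and it tends to zero with the noise level. We do not determine the exact power of $p$.

\subsection{The Plane}

Two sample points at distance $h/t$ typically force a slope of order $\sigma t/h$, and a fraction $t^{-d}$ of the sample has such a neighbor. The second moment of these normalized slopes is bounded for $d\ge3$ and diverges logarithmically for $d=2$. The following theorem shows that the divergence passes to the risk.

\begin{theorem}\label{thm:plane}
Let $d=2$. In the regression model, for large $n$ and with probability at least $1-\delta$, every $A$-minimal interpolant $f$ satisfies
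\[
\|f-f_0\|_2^2\ge c\,\sigma^2\log n .
\]
\end{theorem}

Classification and the losses with $q<2$ remain open for $d=2$. For square loss, Theorems~\ref{thm:reg} and~\ref{thm:plane} settle our first question in all dimensions.

\begin{corollary}
For every $d\ge2$, $f_0\in L_2(\PP)$, $\sigma>0$ and $A\ge1$, no sequence of $A$-minimal interpolants converges to $f_0$ in $L_2(\PP)$ in probability.
\end{corollary}

\subsection{General Lower Bound}

The lower bounds for $d\ge3$ come from one lemma, which needs no assumption on the design distribution. It says that the networks which are positive only on a set of small measure cannot fit a random sample.

\begin{lemma}\label{lem:main}
Let $\QQ$ be any distribution on $\Omega$, let $Z_1,\dots,Z_k\overset{i.i.d.}{\sim}\QQ$ with $k\ge C$, and let $B,\gamma>0$. With probability at least $1-\delta$, every $f\in\cF_B$ with $\min_if(Z_i)\ge\gamma$ satisfies
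\[
\QQ(f>0)\ge c\min\big\{1,(\gamma B_k/B)^d\big\}.
\]
\end{lemma}

The remaining sections contain the proofs, with supporting lemmas in Appendix~\ref{sec:lemmas}. Since the errors we bound are of constant order, we cannot afford to lose any factor of $\log n$. We avoid such losses by working with the increments of a network over short segments, whose entropy is governed by the convex hull of halfspaces.

\section{Proof of Lemma \ref{lem:main}}

\paragraph{Notation}
The constants $c,C$ may change between occurrences, while $C_0,C_1$ are fixed. Each proof discards a bounded number of events of probability at most $\delta$, which is harmless after rescaling $\delta$. Networks are parametrized by a countable union of Euclidean spaces, so the suprema below are measurable for the completed probability.

\begin{proof}[Proof of Lemma \ref{lem:main}]
Define $r$ by $k=C_0(2Br/\gamma)^\alpha$, with $C_0$ from Lemma~\ref{lem:signs}. Partition $\Omega$ into $M\le C(1+r^{-d})$ cells of diameter at most $r$, and ignore the cells of measure zero. Given the sample, draw $Z_1',\dots,Z_k'$ independently, each $Z_i'$ from $\QQ$ conditioned on the cell of $Z_i$.

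The pairs $(Z_i,Z_i')$ are independent, and each is exchangeable. Swapping within pairs at random therefore preserves their joint law, and it multiplies the increments by independent signs. By Lemma~\ref{lem:signs}, the event
\[
\mathcal E=\Big\{\exists f\in\cF_B:\ f(Z_i)-f(Z_i')>\gamma/2\text{ for at least $3k/4$ indices}\Big\}
\]
has probability at most $e^{-k/32}$. Hence $\Pr(\mathcal E\mid Z_1,\dots,Z_k)\le1/2$ outside a set of samples of probability $2e^{-k/32}$.

Fix a sample with this property and any $f\in\cF_B$ with $\min_if(Z_i)\ge\gamma$. Let $S=\{f>0\}$. Off $\mathcal E$, at least $k/4$ of the points $Z_i'$ belong to $S$. Let $N_U$ be the number of sample points in the cell $U$, and let $D$ be the function equal to $N_U/\QQ(U)$ on $U$. Taking the expectation over the $Z_i'$ gives
\[
\frac k8\le\int_SD\,d\QQ\le\QQ(S)^{1/2}\Big(\int D^2d\QQ\Big)^{1/2}.
\]
The function $D$ does not depend on $f$, and $\E\int D^2d\QQ=\sum_U\E N_U^2/\QQ(U)\le kM+k^2$. By Markov's inequality, outside a further event of probability $\delta$, all such $f$ satisfy
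\[
\QQ(S)\ge\frac{\delta k}{64(M+k)}\ge c\min\{1,kr^d\}.
\]
Finally, $kr^d=c(\gamma k^{1/\alpha+1/d}/B)^d=c(\gamma B_k/B)^d$.
\end{proof}

\section{Proofs of Theorems \ref{thm:reg} and \ref{thm:cls}}

For $a<b$, we say that a class $\cG$ \emph{$(a,b)$-shatters} a finite set if, for each of its subsets, some $g\in\cG$ is at least $b$ on the subset and at most $a$ on the remaining points. We also use the following fact:
\begin{equation}\label{eq:pairs}
\text{any $k\ge C$ points of $\Omega$ contain at least $k/4$ disjoint pairs at distance at most $Ck^{-1/d}$.}
\end{equation}
To see it, cut $\Omega$ into at most $k/2$ cells of that diameter and pair up the points within each cell.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
By Lemma~\ref{lem:competitor}, with probability at least $1-\delta$ all $A$-minimal interpolants lie in $\cF_B$, where $B=C_1\sigma B_n$. Let $\cI$ be the set of all interpolants in $\cF_B$. Suprema over an empty $\cI$ are taken to be zero.

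\emph{Lower bound.} Networks are dense in $L_2(\PP)$, so there is a network $g_0$, not depending on $n$, such that
\begin{equation}\label{eq:omega0}
\Omega_0=\{|f_0-g_0|\le\sigma/100\}\quad\text{satisfies}\quad\PP(\Omega_0)\ge1/2 .
\end{equation}
Consider the indices with $X_i\in\Omega_0$ and $\xi_i\ge\sigma$. With probability tending to one there are $k\ge n/20$ of them. Given this set of indices, the corresponding points are i.i.d.\ from $\QQ=\PP(\cdot\mid\Omega_0)$.

For $f\in\cI$ and large $n$, the network $f-g_0-\sigma/2$ lies in $\cF_{2B}$ and is at least $\sigma/4$ at these points. Since $\sigma B_k/B\ge c$, Lemma~\ref{lem:main} gives $\QQ(f-g_0>\sigma/2)\ge c$. Thus $\PP(f-f_0>\sigma/4)\ge c$, which implies both lower bounds.

\emph{Upper bound.} Split the sample into two parts, the second of size $m=\lfloor n/2\rfloor$ and with empirical measure $\PP_m$. Let $\pi(x)$ be the point of the first part nearest to $x$, and let $Y_{\pi(x)}$ be its label. Let $(X,Y)$ be a fresh observation. By Lemma~\ref{lem:stone}, for large $n$,
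\begin{equation}\label{eq:nn}
\E\big(Y_{\pi(X)}-f_0(X)\big)^2\le2\sigma^2,\qquad \E\big(Y_{\pi(X)}-Y\big)^2\le3\sigma^2 .
\end{equation}
Fix $t\ge C$. The lower bound on the density gives $\Pr(|X-\pi(X)|>\lambda h)\le e^{-c\lambda^d}$, which is at most $t^{-2}$ for $\lambda=(C\log t)^{1/d}$. Put $x'=\pi(x)$ if $|x-\pi(x)|\le\lambda h$, and $x'=x$ otherwise. Define
\[
g_f(x)=f(x)-f(x'),\qquad f\in\cF_B .
\]
We claim that, conditionally on the first part of the sample,
\begin{equation}\label{eq:transfer}
\E\sup_{f\in\cF_B}\big(\PP(g_f\ge2t\sigma)-8\PP_m(g_f>t\sigma)\big)_+\le Ct^{-\alpha}\log^3t .
\end{equation}
If $B\lambda h<t\sigma$, the left side is zero because $|g_f|\le B\lambda h$. Otherwise, suppose that a set is $(t\sigma,2t\sigma)$-shattered by the functions $g_f$. Given a sign pattern on this set, take $f_+$ and $f_-$ realizing the pattern and its opposite. The increments of $(f_+-f_-)/2\in\cF_B$ have the prescribed signs and have size at least $t\sigma/2$. By Lemma~\ref{lem:signs}, the set has at most
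\[
k=\big\lceil C_0(3B\lambda h/(t\sigma))^\alpha\big\rceil\asymp n(\lambda/t)^\alpha
\]
points. We have $k\le m$ because $t\ge C$, and $\lambda^\alpha\le C\log t$. So Lemma~\ref{lem:margin} yields \eqref{eq:transfer}. By symmetry of $\cF_B$, the same bound holds for $-g_f$.

Now let $f\in\cI$. On the second part of the sample, $|g_f(X_i)|\le|Y_i-Y_{\pi(X_i)}|$. By \eqref{eq:nn}, it follows that $\E\sup_{\cI}\PP_m(|g_f|>t\sigma)\le3t^{-2}$. Moreover, $|f(x)-f_0(x)|>3t\sigma$ implies at least one of
\[
|x-\pi(x)|>\lambda h,\qquad |g_f(x)|\ge2t\sigma,\qquad |Y_{\pi(x)}-f_0(x)|>t\sigma .
\]
Adding the three contributions, we obtain for all $t\ge C$
\[
\E\sup_{f\in\cI}\PP\big(|f-f_0|>3t\sigma\big)\le Ct^{-\alpha}\log^3t .
\]
Since $q<\alpha$, integration against $t^{q-1}dt$ gives $\E\sup_{\cI}\|f-f_0\|_q^q\le C\sigma^q$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cls}]
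By Lemma~\ref{lem:competitor}, it suffices to consider the set $\cI$ of interpolants in $\cF_B$, where now $B=C_1\sqrt p\,B_n$.

\emph{Lower bound.} By symmetry, assume that $\PP(f_0=1)\ge1/2$. With probability tending to one there are $k\ge pn/4$ indices with $f_0(X_i)=1$ and $Y_i=-1$. Given these indices, the corresponding points are i.i.d.\ from $\QQ=\PP(\cdot\mid f_0=1)$, and every $f\in\cI$ satisfies $-f\ge1$ on them. Since $B_k/B\ge cp^{3/(2d)}$, Lemma~\ref{lem:main} gives $\QQ(f<0)\ge cp^{3/2}$.

\emph{Upper bound.} Suppose that $\cG=\{-f_0f:f\in\cF_B\}$ $(-1,0)$-shatters $k\ge C$ points of $\Omega$. At least half of them share the same value of $f_0$. By \eqref{eq:pairs}, these contain at least $k/8$ disjoint pairs at distance at most $Ck^{-1/d}$. Every sign pattern of the increments over these pairs is realized in $\cF_B$ with increments of size at least $1$. Lemma~\ref{lem:signs} therefore gives $k\le C(Bk^{-1/d})^\alpha$, that is,
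\[
k\le CB^{\frac{2d}{d+3}}\le Cp^{\frac d{d+3}}n .
\]
If the right side exceeds $n$, the asserted bound is trivial. Otherwise we apply Lemma~\ref{lem:margin}. For $f\in\cI$, the inequality $-f_0(X_i)f(X_i)>-1$ can hold only when $Y_i$ is flipped. Hence, for large $n$,
\[
\E\sup_{f\in\cI}\PP(f_0f\le0)\le8p+Cp^{\frac d{d+3}}\log^2(1/p),
\]
and we conclude by Markov's inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:plane}}

In this section $h=n^{-1/2}$, $\Lambda=\sqrt{\log n}$, and $\|\cdot\|_{L_q}$ refers to Lebesgue measure on $\R^2$, $\R$ or $S^1\times\R$. We construct a random linear functional that is large on every interpolant, and then bound it on the networks of small $L_2$ norm.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Dividing by $\sigma$, we may assume $\sigma=1$. By Lemma~\ref{lem:competitor}, it suffices to consider interpolants $f\in\cF_B$ with $B=C_1\Lambda n^{5/4}$. Fix a smooth function $0\le\chi\le1$, supported in the interior of $\Omega$ and equal to $1$ on $[-1/2,1/2]^2$. Put $F=\chi f$. We show that $\|F\|_{L_2}\ge c\Lambda$. This suffices, because $\|f-f_0\|_2\ge\kappa^{-1/2}\|F\|_{L_2}-\|f_0\|_2$.

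\emph{Step 1: the functional.} Place $\lfloor1/h\rfloor^2$ disjoint squares of side $h$ in $[-1/2,1/2]^2$. Each contains exactly two sample points with probability at least $c$. By the bounded differences inequality, with probability tending to one the number $N$ of such squares satisfies $cn\le N\le n$. Condition on the square, if any, that contains each $X_i$, and assume that these bounds hold.

Denote these squares by $U_1,\dots,U_N$ and the two points of $U_l$ by $Z_l,Z_l'$. All these points are independent, with densities of order $h^{-2}$ on their squares. Let $\zeta_l\sim N(0,2)$ be the noise at $Z_l$ minus the noise at $Z_l'$. Define
\[
\omega(v)=\frac{h^2}{|v|^2}\mathbf 1\{|v|\ge n^{-1/10}h\},\quad \omega_l=\omega(Z_l-Z_l'),\quad
T(g)=\sum_{l=1}^N\omega_l\zeta_l\big(g(Z_l)-g(Z_l')\big).
\]
Then
\begin{equation}\label{eq:weights}
\omega_l\le n^{1/5},\qquad \E\omega_l\asymp\Lambda^2,\qquad \omega_l^2|Z_l-Z_l'|^2=h^2\omega_l .
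\end{equation}
For every interpolant, $T(F)=\sum_l\omega_l\zeta_l^2+T(f_0)$. The sum has mean at least $cn\Lambda^2$ and variance at most $Cn^{7/5}$. Also, without conditioning, $\E T(f_0)^2\le4n^{7/5}\|f_0\|_2^2$. So, with probability tending to one,
\begin{equation}\label{eq:Tlarge}
T(F)\ge cn\Lambda^2 .
\end{equation}

\emph{Step 2: decomposition into ridges.} We use a ridgelet decomposition in the spirit of \citet{candes1999}. Let $\mu$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Define Schwartz functions $\phi$ on $\R^2$ and $\eta$ on $\R$ by $\hat\phi(y)=\mu(|y|)$ and $\hat\eta(\rho)=\mu(\rho/2)-\mu(\rho)$. Let $\psi$ be an even Schwartz function such that $\hat\psi(\rho)=|\rho|/(4\pi)$ for $1\le|\rho|\le4$ and $\hat\psi(\rho)=0$ for $|\rho|\le1/2$. Write $\phi_r,\eta_r,\psi_r$ for the dilations to scale $r$ that preserve the $L_1$ norm.

For $w\in S^1$, let $R_wF$ be the push-forward of $F\,dx$ under $x\mapsto w\cdot x$. Its Fourier transform is $\rho\mapsto\hat F(\rho w)$. Put
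\[
K_r(w,\cdot)=r^{-1}\psi_r*R_wF,\qquad G_r(w,b)=T\big(x\mapsto\eta_r(w\cdot x-b)\big).
\]
Fourier inversion in polar coordinates gives
\[
(\phi_{r/2}*F-\phi_r*F)(x)=\int_{S^1}\int_\R K_r(w,b)\,\eta_r(w\cdot x-b)\,db\,dw .
\]
Since $\phi_r*F\to F$ uniformly as $r\to0$, we get
\begin{equation}\label{eq:decomp}
T(F)=T(\phi_h*F)+\sum_{r\in\{h,h/2,\dots\}}\iint K_rG_r .
\end{equation}

\emph{Step 3: the coefficients.} We claim that
\begin{equation}\label{eq:K}
\|K_r\|_{L_2}\le Cr^{-1/2}\|F\|_{L_2},\qquad \|K_r\|_{L_1}\le CBr^2 .
\end{equation}
The first bound follows from Plancherel's identity, since $|\hat\psi(r\rho)|^2\le Cr|\rho|$.

For the second, write $f$ on $\Omega$ as a constant plus a combination of neurons $(e\cdot x+t)_+$, with $|e|=1$, $|t|\le1$ and total weight at most $B$. With probability tending to one $|Y_1|\le B$, and then the constant is at most $3B$ in absolute value. On $\Omega$, the function $1$ is the average of the two neurons $(\pm e\cdot x+1)_+$. It is therefore enough to prove $\|K_r\|_{L_1}\le Cr^2$ for $F(x)=\chi(x)(e\cdot x+t)_+$.

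Let $e'$ be a unit vector orthogonal to $e$. Derivatives along $e'$ act only on $\chi$, so $\Delta F$ and $\Delta\partial_{e'}^2F$ are measures of total variation at most $C$. The same is then true of their push-forwards, which are $(R_wF)''$ and $(w\cdot e')^2(R_wF)''''$. As $\hat\psi$ vanishes near zero, $\psi$ is both a second and a fourth derivative of Schwartz functions. Consequently,
\[
\|K_r(w,\cdot)\|_{L_1}\le Cr\min\{1,\ r^2(w\cdot e')^{-2}\}.
\]
Integrating over $w\in S^1$ gives $Cr^2$, which proves \eqref{eq:K}.

\emph{Step 4: the noise.} Let $G(x)=T(\phi_h(\cdot-x))$, so that $T(\phi_h*F)=\int FG$. By \eqref{eq:weights} and $\|\nabla\phi_h\|_{L_2}^2=Ch^{-4}$,
\begin{equation}\label{eq:G0}
\E\|G\|_{L_2}^2\le Ch^{-2}\sum_l\E\omega_l\le Cn^2\Lambda^2 .
\end{equation}
Next, $G_r(w,b)$ is a sum of independent centered terms $V_l$, one for each square. By \eqref{eq:weights},
\[
V_l^2\le\zeta_l^2h^2\omega_l\int_0^1\eta_r'\big(w\cdot(Z_l'+s(Z_l-Z_l'))-b\big)^2ds .
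\]
For each $s$, change variables to $v=Z_l-Z_l'$ and $z=Z_l'+sv\in U_l$. The Jacobian is $1$, the joint density is at most $Ch^{-4}$, and $\int_{|v|\le2h}\omega(v)dv\le Ch^2\Lambda^2$. Summing over the squares,
\[
\sum_l\E V_l^2\le C\Lambda^2\int_\Omega\eta_r'(w\cdot z-b)^2dz .
\]
Both the supremum and the integral of the right side over $(w,b)$ are at most $C\Lambda^2r^{-3}$. Using $\omega_l\le n^{1/5}$ and $r\le n^{-1/2}$, we also have
\[
\iint\sum_l\E V_l^{20}\le Cn^5\|\eta_r\|_{L_{20}}^{20}\le Cn^5r^{-19}\le Cr^{-30}.
\]
Lemma~\ref{lem:rosenthal}, integrated over $(w,b)$, now gives
\begin{equation}\label{eq:Gr}
\E\|G_r\|_{L_{20}}\le C\Lambda r^{-3/2}.
\end{equation}
By \eqref{eq:G0}, \eqref{eq:Gr} and Markov's inequality, with probability at least $1-\delta$,
\[
\|G\|_{L_2}\le Cn\Lambda\qquad\text{and}\qquad\sum_rr^{7/4}\|G_r\|_{L_{20}}\le C\Lambda h^{1/4}.
\]
This event does not depend on $f$.

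\emph{Step 5: conclusion.} H\"older's inequality and \eqref{eq:K} give
\[
\Big|\iint K_rG_r\Big|\le\|K_r\|_{L_1}^{9/10}\|K_r\|_{L_2}^{1/10}\|G_r\|_{L_{20}}\le CB^{9/10}\|F\|_{L_2}^{1/10}\,r^{7/4}\|G_r\|_{L_{20}} .
\]
Since $B^{9/10}h^{1/4}=Cn\Lambda^{9/10}$, it follows from \eqref{eq:Tlarge} and \eqref{eq:decomp} that
\[
cn\Lambda^2\le T(F)\le Cn\Lambda^2\Big(\|F\|_{L_2}/\Lambda+\big(\|F\|_{L_2}/\Lambda\big)^{1/10}\Big).
\]
Hence $\|F\|_{L_2}\ge c\Lambda$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Alon et~al.(2021)]{alon2021} N.~Alon, S.~Hanneke, R.~Holzman and S.~Moran. A theory of PAC learnability of partial concept classes. \emph{FOCS}, 2021.
\bibitem[Ball and Pajor(1990)]{ball1990} K.~Ball and A.~Pajor. The entropy of convex bodies with ``few'' extreme points. In \emph{Geometry of Banach Spaces}, 1990.
\bibitem[Bartlett et~al.(2020)]{bartlett2020} P.~Bartlett, P.~Long, G.~Lugosi and A.~Tsigler. Benign overfitting in linear regression. \emph{PNAS}, 2020.
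\bibitem[Belkin et~al.(2019)]{belkin2019} M.~Belkin, A.~Rakhlin and A.~Tsybakov. Does data interpolation contradict statistical optimality? \emph{AISTATS}, 2019.
\bibitem[Buchholz(2022)]{buchholz2022} S.~Buchholz. Kernel interpolation in Sobolev spaces is not consistent in low dimensions. \emph{COLT}, 2022.
\bibitem[Cand\`es(1999)]{candes1999} E.~Cand\`es. Harmonic analysis of neural networks. \emph{Appl. Comput. Harmon. Anal.}, 1999.
\bibitem[Chizat and Bach(2020)]{chizat2020} L.~Chizat and F.~Bach. Implicit bias of gradient descent for wide two-layer neural networks trained with the logistic loss. \emph{COLT}, 2020.
\bibitem[Frei et~al.(2023)]{frei2023} S.~Frei, G.~Vardi, P.~Bartlett and N.~Srebro. Benign overfitting in linear classifiers and leaky ReLU networks from KKT conditions for margin maximization. \emph{COLT}, 2023.
\bibitem[Haas et~al.(2023)]{haas2023} M.~Haas, D.~Holzm\"uller, U.~von Luxburg and I.~Steinwart. Mind the spikes: Benign overfitting of kernels and neural networks in fixed dimension. \emph{NeurIPS}, 2023.
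\bibitem[Harel et~al.(2024)]{harel2024} I.~Harel, W.~Hoza, G.~Vardi, I.~Evron, N.~Srebro and D.~Soudry. Provable tempered overfitting of minimal nets and typical nets. \emph{NeurIPS}, 2024.
\bibitem[Haussler(1995)]{haussler1995} D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory A}, 1995.
\bibitem[Joshi et~al.(2024)]{joshi2024} N.~Joshi, G.~Vardi and N.~Srebro. Noisy interpolation learning with shallow univariate ReLU networks. \emph{ICLR}, 2024.
\bibitem[Karhadkar et~al.(2026)]{karhadkar2026} K.~Karhadkar, A.~Sietsema, D.~Needell and G.~Mont\'ufar. Harmful overfitting in Sobolev spaces. Preprint, 2026.
\bibitem[Kornowski et~al.(2023)]{kornowski2023} G.~Kornowski, G.~Yehudai and O.~Shamir. From tempered to benign overfitting in ReLU neural networks. \emph{NeurIPS}, 2023.
\bibitem[Kur and Rakhlin(2021)]{kur2021} G.~Kur and A.~Rakhlin. On the minimal error of empirical risk minimization. \emph{COLT}, 2021.
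\bibitem[Mallinar et~al.(2022)]{mallinar2022} N.~Mallinar, J.~Simon, A.~Abedsoltan, P.~Pandit, M.~Belkin and P.~Nakkiran. Benign, tempered, or catastrophic: A taxonomy of overfitting. \emph{NeurIPS}, 2022.
\bibitem[Mao et~al.(2024)]{mao2024} T.~Mao, J.~Siegel and J.~Xu. Approximation rates for shallow ReLU$^k$ neural networks on Sobolev spaces via the Radon transform. Preprint, 2024.
\bibitem[Matou\v{s}ek(1999)]{matousek1999} J.~Matou\v{s}ek. \emph{Geometric Discrepancy}. Springer, 1999.
\bibitem[Ongie et~al.(2020)]{ongie2020} G.~Ongie, R.~Willett, D.~Soudry and N.~Srebro. A function space view of bounded norm infinite width ReLU nets: The multivariate case. \emph{ICLR}, 2020.
\bibitem[Rakhlin and Zhai(2019)]{rakhlin2019} A.~Rakhlin and X.~Zhai. Consistency of interpolation with Laplace kernels is a high-dimensional phenomenon. \emph{COLT}, 2019.
\bibitem[Siegel and Xu(2024)]{siegel2024} J.~Siegel and J.~Xu. Sharp bounds on the approximation rates, metric entropy, and $n$-widths of shallow neural networks. \emph{Found. Comput. Math.}, 2024.
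\bibitem[Stone(1977)]{stone1977} C.~Stone. Consistent nonparametric regression. \emph{Ann. Statist.}, 1977.
\bibitem[van der Vaart and Wellner(1996)]{vdvw1996} A.~van der Vaart and J.~Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\bibitem[Wei et~al.(2019)]{wei2019} C.~Wei, J.~Lee, Q.~Liu and T.~Ma. Regularization matters: Generalization and optimization of neural nets v.s.\ their induced kernel. \emph{NeurIPS}, 2019.
\end{thebibliography}

\appendix
\section{Lemmas}\label{sec:lemmas}

\begin{lemma}[The competitor]\label{lem:competitor}
Let $\nu=\sigma$ in regression and $\nu=\sqrt p$ in classification. Let $\Lambda=1$ if $d\ge3$ and $\Lambda=\sqrt{\log n}$ if $d=2$. For large $n$, with probability at least $1-\delta$, some network satisfies $f_\theta(X_i)=Y_i$ for all $i$ and $\|\theta\|^2\le C\nu\Lambda B_n$. On this event, all $A$-minimal interpolants lie in $\cF_B$ with $B=C_1\nu\Lambda B_n$.
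\end{lemma}

The exponent in $B_n$ is the one that governs the $L_2$ entropy numbers of shallow ReLU networks \citep{siegel2024}.

\begin{lemma}[Increments cannot follow random signs]\label{lem:signs}
There is a constant $C_0=C_0(d)\ge1$ with the following property. Let $x_i,x_i'\in\R^d$ satisfy $|x_i-x_i'|\le r$ for $i\le k$, where $k\ge C_0(Br/\gamma)^\alpha$. If $\eps_1,\dots,\eps_k$ are independent uniform signs, then
\[
\Pr\Big(\exists f\in\cF_B:\ \eps_i\big(f(x_i)-f(x_i')\big)>\gamma\text{ for at least $3k/4$ indices}\Big)\le e^{-k/32}.
\]
\end{lemma}

\begin{lemma}[A margin bound]\label{lem:margin}
Let $1\le k\le m$, and suppose that $\cG$ does not $(a,b)$-shatter any set of more than $k$ points. If $\QQ_m$ is the empirical measure of $m$ independent draws from $\QQ$, then
\[
\E\sup_{g\in\cG}\big(\QQ(g\ge b)-8\QQ_m(g>a)\big)_+\le C\frac km\log^2\frac{2em}k .
\]
\end{lemma}

\subsection{Auxiliary Lemmas}

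\begin{lemma}\label{lem:hull}
Let $\cH$ be the symmetric convex hull of the indicators of open halfspaces in $\R^d$. For every distribution $\QQ$ and every $\eps>0$, the class $\cH$ can be covered by at most $\exp(C_d\,\eps^{-\alpha})$ balls of radius $\eps$ in $L_2(\QQ)$.
\end{lemma}

This combines two published results. Halfspaces cut out $O(m^d)$ subsets of any $m$ points, so the packing lemma of \citet{haussler1995}, in the form of \citet[Lemma 5.14]{matousek1999}, bounds their $L_2(\QQ)$ covering numbers by $C_d\eps^{-2d}$ for $\eps<1$. Next, if a class bounded by $1$ has covering numbers $O(\eps^{-V})$, then its convex hull has entropy $O(\eps^{-2V/(V+2)})$; see \citet{ball1990} and \citet[Theorem 2.6.9]{vdvw1996}. For $V=2d$ this exponent equals $\alpha$.

\begin{lemma}[\citealp{stone1977}]\label{lem:stone}
Let $f_0\in L_2(\PP)$, let $X\sim\PP$, and let $\pi(X)$ be the nearest neighbor of $X$ among $m$ further independent draws from $\PP$. Then $\E(f_0(\pi(X))-f_0(X))^2\to0$ as $m\to\infty$.
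\end{lemma}

\begin{lemma}[Rosenthal's inequality]\label{lem:rosenthal}
For independent centered random variables $V_l$,
\[
\E\Big(\sum_lV_l\Big)^{20}\le C\Big(\sum_l\E V_l^2\Big)^{10}+C\sum_l\E V_l^{20}.
\]
\end{lemma}

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:competitor}]
We first pass from smooth functions to networks. This step is the Sobolev embedding of \citet{mao2024}, and we include its short proof. For $F\in C_c^\infty(\R^d)$, Fourier inversion gives
\[
F(x)=\int_{S^{d-1}}F_w(w\cdot x)\,dw,\qquad F_w(t)=\frac1{2(2\pi)^d}\int_\R\hat F(\rho w)|\rho|^{d-1}e^{i\rho t}d\rho ,
\]
where $F_w$ is real. For $|t|\le1$,
\[
F_w(t)=F_w(-1)+F_w'(-1)(t+1)_++\int_{-1}^1F_w''(b)(t-b)_+db .
\]
So on $\Omega$, the function $F$ is a signed mixture of neurons with $|w|\le1$ and $|b|\le1$, of total mass at most
\begin{equation}\label{eq:mass}
\mathfrak m(F)=\int_{S^{d-1}}\Big(|F_w(-1)|+|F_w'(-1)|+\int_{-1}^1|F_w''|\Big)dw .
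\end{equation}
By Carath\'eodory's theorem, a finite mixture of no larger mass agrees with $F$ on any prescribed finite subset of $\Omega$. Rescaling each neuron so that $a_j^2=|w_j|^2+b_j^2$ gives $\|\theta\|^2\le3\mathfrak m(F)$. By Plancherel's identity,
\[
\mathfrak m(F)^2\le C\int_{S^{d-1}}\|F_w\|_{H^2(\R)}^2dw\le C\int_{\R^d}|\hat F(y)|^2|y|^{d-1}(1+|y|^2)^2dy\le C\|F\|_{H^{(d+3)/2}}^2 .
\]
It remains to find a smooth interpolant with a small Sobolev norm.

Fix $g\in C_c^\infty(\R^d)$ with $\|g-f_0\|_2\le\nu$, and put $R_i=Y_i-g(X_i)$. Then $\E R_i^2\le9\nu^2$. Let $r_i\le s_i$ be the distances from $X_i$ to its nearest and second nearest neighbors in the sample, each truncated at $h$. Let $X_{i'}$ be the nearest neighbor. Fix a smooth function $\varphi$ supported in the ball of radius $1/3$ with $\varphi(0)=1$, and define
\[
\ell_i(x)=\varphi\Big(\frac{x-X_i}{s_i}\Big)\Big(1-\frac{(x-X_i)\cdot(X_{i'}-X_i)}{|X_{i'}-X_i|^2}\Big).
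\]
The affine factor vanishes at the nearest neighbor, which lets the bump have width $s_i$ instead of $r_i$. We have $\ell_i(X_j)=\mathbf 1\{i=j\}$, so $g+\sum_iR_i\ell_i$ takes the values $Y_i$ on the sample. The derivatives of $\ell_i$ of order $u$ are bounded by $C_u(s_i/r_i)s_i^{-u}$. No point lies in three of the supports: otherwise the center with the largest $s_i$ would have two other sample points within distance $2s_i/3$.

For $j\ge0$, put $s=2^{-j}h$, $I_j=\{i:s/2<s_i\le s\}$ and $F_j=\sum_{i\in I_j}R_i\ell_i$. For integers $0\le u\le d+3$, the bounded overlap gives
\[
\|F_j\|_{H^u}^2\le Cs^{d-2u}\sum_{i\in I_j}R_i^2(s/r_i)^2 .
\]
By H\"older's inequality on the Fourier side, this also holds for $u=(d+3)/2$. Summing over $j$, and using Cauchy--Schwarz with the weights $2^{-j/4}$, we obtain
\[
\Big\|\sum_iR_i\ell_i\Big\|_{H^{(d+3)/2}}^2\le Ch^{-3}\sum_iR_i^2W_i,\qquad W_i=(h/r_i)^2(h/s_i)^{3/2}.
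\]
For integers $a\ge b\ge0$, a union bound over the other sample points gives
\[
\Pr\big(r_i\le2^{-a}h,\ s_i\le2^{-b}h\mid X_i,Y_i\big)\le C2^{-d(a+b)} .
\]
If $d\ge3$, it follows that $\E[W_i\mid X_i,Y_i]\le C\sum_{a,b}2^{(2-d)a+(3/2-d)b}\le C$. If $d=2$, then $\min_ir_i\ge n^{-2}$ with probability $1-O(n^{-2})$. Restricting the sum to $a\le C\log n$ gives $\E[W_i\mathbf 1\{r_i\ge n^{-2}\}\mid X_i,Y_i]\le C\log n$.

In both cases, Markov's inequality shows that with probability at least $1-\delta$ the Sobolev norm of $\sum_iR_i\ell_i$ is at most $C\nu\Lambda n^{1/2}h^{-3/2}=C\nu\Lambda B_n$. The norm of $g$ does not depend on $n$ and is absorbed for large $n$. The last assertion follows from $\sum_j|a_j||w_j|\le\|\theta\|^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:signs}]
Put $x_i(t)=x_i'+t(x_i-x_i')$, and let $\QQ$ be the law of $x_i(t)$ when $i\le k$ and $t\in[0,1]$ are uniform. For $f\in\cF_B$,
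\[
f(x_i)-f(x_i')=\sum_{l=1}^d(x_i-x_i')_l\int_0^1g_l(x_i(t))\,dt,\qquad g_l=\sum_ja_jw_{jl}\mathbf 1\{w_j\cdot x+b_j>0\}\in B\cH .
\]
Changing each $g_l$ by at most $\gamma/(4r\sqrt d)$ in $L_2(\QQ)$ changes the vector of increments by at most $\gamma/4$ in root mean square. By Lemma~\ref{lem:hull}, the vectors of increments therefore have a $\gamma/4$-net of size $\exp(C(Br/\gamma)^\alpha)$. This is at most $e^{k/32}$ if $C_0$ is large enough.

Suppose that $f$ has the property in the lemma, and let $v$ be a point of the net within $\gamma/4$ of its vector of increments. The two vectors differ by $\gamma$ or more in at most $k/16$ coordinates. So $\eps_iv_i>0$ for at least $11k/16$ indices. For a fixed $v$, Hoeffding's inequality bounds the probability of this by $e^{-2(3/16)^2k}\le e^{-k/16}$. A union bound over the net finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:margin}]
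We use the disambiguation argument of \citet{alon2021}. Fix points $z_1,\dots,z_{2m}$. Each $g\in\cG$ defines a pattern that equals $1$ where $g\ge b$, equals $0$ where $g\le a$, and is undefined elsewhere. For a set $H$ of patterns, let $s(H)$ be the number of index sets that it shatters. Let $H_{i,y}$ consist of the patterns with value $y$ at $i$. Then
\[
s(H)\ge s(H_{i,0})+s(H_{i,1}).
\]
Indeed, a set shattered by either subfamily does not contain $i$, and a set shattered by both is still shattered by $H$ after $i$ is added.

To complete a given pattern, start with the set $H$ of all patterns and scan the indices in order. At index $i$, let $y$ maximize $s(H_{i,y})$, with ties resolved in favor of $0$. If the pattern has the value $1-y$ at $i$, write $1-y$ and replace $H$ by $H_{i,1-y}$. Otherwise write $y$. Each replacement at least halves $s(H)$, which starts at no more than $(2em/k)^k$ and stays at least $1$. So there are at most $k\log_2(2em/k)$ replacements, and their positions determine the output. We obtain a family $\cS$ of index sets, with $\log|\cS|\le L:=Ck\log^2(2em/k)$, such that for each $g$ some $S\in\cS$ satisfies
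\[
\{i:g(z_i)\ge b\}\subseteq S\subseteq\{i:g(z_i)>a\}.
\]

Now let $t\ge4$, and suppose that $m\QQ(g\ge b)>8m\QQ_m(g>a)+2t$ for some $g$. Draw a second sample of size $m$. By Chebyshev's inequality, with probability at least $1/2$ it contains at least $m\QQ(g\ge b)/2$ points where $g\ge b$. In that case the corresponding set $S$ has $N_1$ indices in the first sample and $N_2\ge4N_1+t$ in the second. Thus $|S|\ge t$ and $N_2-N_1\ge3|S|/5$.

Exchange the $i$th points of the two samples at random, independently for each $i$. For a fixed $S$ with $|S|\ge t$, Hoeffding's inequality bounds the probability of this imbalance by $e^{-9|S|/50}\le e^{-t/6}$. Hence the supremum in the lemma exceeds $2t/m$ with probability at most $2e^{L-t/6}$. Integrating over $t$ gives the result.
\end{proof}

\subsection{Sharpness of the exponent in Theorem \ref{thm:reg}}\label{sec:tight}

Let $d\ge3$, $A>1$ and $q>\alpha$. We show that, with probability tending to one, some $A$-minimal interpolant satisfies $\|f-f_0\|_q\ge c\sigma n^{1/\alpha-1/q}$.

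First, every interpolant has $\|\theta\|^2\ge c\sigma B_n$, so that Lemma~\ref{lem:competitor} gives the exact order of the minimal norm. To see this, take $g_0$ and $\Omega_0$ from \eqref{eq:omega0}. With probability tending to one, $\Omega_0$ contains at least $n/3$ sample points. By \eqref{eq:pairs}, these contain at least $n/12$ disjoint pairs at distance at most $Ch$, chosen without looking at the noise. The noise differences within these pairs have independent uniform signs. With probability tending to one, at least three quarters of them exceed $\sigma/10$ in absolute value. On each such pair, the increment of $f-g_0$ has the same sign and exceeds $\sigma/20$ in absolute value, for every interpolant $f$. By Lemma~\ref{lem:signs}, with probability tending to one no such $f-g_0$ lies in $\cF_{c\sigma B_n}$. Since $g_0$ is fixed, the claim follows.

Next, by the pigeonhole principle, $\Omega$ contains a ball of radius $s=ch$ that has no sample point. Let $z$ be its center, and let $F=\varphi((\cdot-z)/s)$ with $\varphi$ as in the proof of Lemma~\ref{lem:competitor}. Then $F_w(t)=\varphi_w((t-w\cdot z)/s)$. Uniformly in $w$, the functions $\varphi_w$ and $\varphi_w'$ are bounded. The function $\varphi_w''$ is bounded in $L_1(\R)$, because its Fourier transform is a multiple of $|\rho|^{d+1}\hat\varphi(\rho w)$, which is bounded in $H^1(\R)$. So \eqref{eq:mass} gives $\mathfrak m(F)\le C/h$.

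There is thus a network $f_1$ with $\|\theta\|^2\le C/h$ that vanishes on the sample and equals $1$ at $z$. It is $C/h$-Lipschitz, so $\|f_1\|_q\ge cn^{-1/q}$. Let $\hat f$ be a minimal interpolant, and let $M=c\sigma B_nh=c\sigma n^{1/\alpha}$, with $c$ small in terms of $A-1$. Both $\hat f+Mf_1$ and $\hat f-Mf_1$ are $A$-minimal interpolants. By the triangle inequality, one of them is at $L_q$ distance at least $M\|f_1\|_q\ge c\sigma n^{1/\alpha-1/q}$ from $f_0$.

\end{document}
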